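# A short proof of the Tunnel Leveling Addendum, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho and McCullough's Tunnel Leveling Addendum computes the bridge number of a tunnel number one knot from the principal pair of its tunnel. We derive it from the Goda–Scharlemann–Thompson leveling theorem and the tree of tunnels, without the Scharlemann–Thompson wave theory or the classification of two-bridge tunnels. One clause of the original statement is false. We give counterexamples and determine exactly when it holds.

## 1. Introduction

Write $b(\tau)$ for the bridge number of the knot $K_\tau$ with tunnel $\tau$. Other terminology is recalled in §2.

Goda, Scharlemann and Thompson [GST] proved that every tunnel has a level position, which is either a level arc position or an eyeglass position. Cho and McCullough obtained bounds on bridge number from this in [CM4], and then an exact formula, the Tunnel Leveling Addendum [CM2, Theorem 5.1]. Theirs is the only proof I know. Besides [GST] and the tree of tunnels, it uses:

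- the wave theory of Scharlemann and Thompson [ST, §§2–3], with [CM1, Lemma 14.1], to identify the leveled θ-curve;
- three "efficient cabling" constructions, with bookkeeping for admissible positions and relative bridge counts;
- the Morimoto–Sakuma classification of two-bridge tunnels [MS].

We prove the following.

**Theorem 1.** *Let $\tau$ be a tunnel of a nontrivial knot, with principal vertex $\{\lambda,\rho,\tau\}$. If $\tau$ is not simple, let $\rho$ be its predecessor. Exactly one of the following holds.*

*(a) $\tau$ has a level arc position, and $b(\tau)=b(\lambda)+b(\rho)$.*

*(b) All level positions of $\tau$ are eyeglass positions, $\tau$ is semisimple, and $b(\tau)=b(\rho)$.*

*Moreover:*

*(c) All level positions of $\tau$ are level arc positions if and only if every cabling of $\tau$ increases the bridge number. This holds if $\tau$ is regular, and also if $\tau$ is simple and $K_\tau$ is not a twist knot.*

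Twist knots are the two-bridge knots of type $(2k+1,\pm2)$, including the trefoils.

**The correction.** The statement in [CM2] excludes the simple tunnels of $(2k+1,2)$ torus knots, and asserts in case (a) that *all* level positions are level arc positions. That clause cannot be proved: it fails for the figure-eight knot and for the $(4,3)$ torus knot (§6). Theorem 1 contains every other assertion of the Addendum, with no exceptional nontrivial knots. Part (c) replaces the false clause.

**What is simpler.** The three ingredients above are replaced as follows.

- The leveled θ-curve is identified by induction on bridge number. For a level arc this needs no geometry. For an eyeglass it needs one elementary lemma about a spanning disk.
- One move at one vertex replaces the three cabling constructions and their bookkeeping.
- One determinant replaces the classification of two-bridge tunnels.

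The original proof quotes the identification, whereas we prove it in §4. A reader willing to quote it needs only Lemma 2 and the first half of §5 for (a) and (b).

In §7 we recover the numerical theorems of [CM2], and prove its conjecture that every value allowed by the Bridge Number Set Theorem occurs.

**Credit.** Lemma 2 recasts the idea of efficient cabling. Induction on bridge number through leveling appears in [GST, Proposition 1.11] and [J]. The outermost disk in Lemma 3 is suggested by [ST, Lemma 3.3].

## 2. Background

### The tree of tunnels

We use the following framework from [CM1]. Let $H\subset S^3$ be the unknotted genus two handlebody. A *disk of $H$* is an isotopy class of nonseparating properly embedded disks. A disk $\tau$ represents a tunnel of the core $K_\tau$ of the solid torus obtained by cutting $H$ along $\tau$. It is *primitive* if its boundary crosses the boundary of some disk in $\overline{S^3-H}$ exactly once. This is equivalent to $b(\tau)=1$.

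A *pair* or *triple* consists of two or three distinct disjoint disks. A pair $\{\alpha,\beta\}$ is dual to a spine $K_\alpha\vee K_\beta$ of $H$. A triple is dual to a θ-curve whose three cycles are the knots of its three disks. Every primitive disk lies in a primitive pair. Every primitive pair lies in a primitive triple, whose θ-curve is planar.

Pairs and triples, joined by inclusion, form a tree. Those containing a given disk form a subtree, and those consisting of primitive disks form a subtree $\mathcal P$.

For nonprimitive $\tau$, the triple containing $\tau$ nearest to $\mathcal P$ is its *principal vertex*, and the dual spine is its *principal θ-curve*. Call the other two disks of this triple the *parents* of $\tau$. Primitive disks have no parents. We use *child*, *ancestor* and *descendant* accordingly.

**(T)** *In a pair that is not primitive, one disk is a parent of the other.*

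Indeed, the path from the pair to $\mathcal P$ first adds a disk, and then drops one of the original two. The triple in between is the principal vertex of the dropped disk.

In particular, a primitive disk disjoint from a nonprimitive $\tau$ is a parent of $\tau$. The tunnel $\tau$ is *simple*, *semisimple* or *regular* according as two, one or none of its parents are primitive. If $\tau$ is not simple, then by (T) one parent $\rho$ is a child of the other parent $\lambda$. We call $\rho$ the *predecessor* of $\tau$, and $\tau$ a *cabling* of $\rho$. Taking predecessors repeatedly leads back to a simple tunnel and gives the *cabling sequence* of $\tau$.

### Level positions

Fix the standard height function on $S^3$. A *level position* of $\tau$ is a minimal bridge position of $K_\tau$ in which the tunnel is represented by one of the following:

- a level arc joining two maxima (a *level arc position*);
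- a level circle meeting the knot only at one maximum (an *eyeglass position*).

Positions attached at minima are turned upside down.

**Leveling Theorem** [GST, Theorem 1.8 and §6]. *Every tunnel of a nontrivial knot has a level position.*

This is the formulation recorded in [ST, §3]. The level arc positions of [CM2] take this form after the two bridges met by the tunnel are lowered along their bridge disks. The definitions in [CM2] also require the resulting θ-curve to be principal. We do not assume this.

## 3. The upper bound

Call a position of a θ-curve *taut* if the height is Morse on its edges, all three edges descend from one of the vertices, and each cycle has exactly as many local minima as its bridge number. The planar θ-curve has a taut position with three monotone edges.

**Lemma 2.** *Suppose the pair $\{\alpha,\beta\}$ lies in some triple whose θ-curve has a taut position. Then for every triple $\{\alpha,\beta,\gamma\}$, the knot $K_\gamma$ has a bridge position with $b(\alpha)+b(\beta)$ bridges in which $\gamma$ is represented by a level arc joining two maxima.*

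*Proof.* Let $v$ be the vertex from which all edges descend. Slide the other vertex to $v$ along the edge common to $K_\alpha$ and $K_\beta$, splitting that edge into two parallel strands. This gives the spine $K_\alpha\vee K_\beta$. Four strands descend from $v$, and the two loops have $b(\alpha)$ and $b(\beta)$ minima. Raise all maxima, including $v$, above all minima.

Regard $H$ as a small ball $B$ about $v$ with a tube along each loop. The disk $\gamma$ can be taken to lie in $B$. Its boundary divides the four points where the strands leave $B$ into two pairs. The four-strand braid group acts transitively on such curves. So we can twist $B$ until $\gamma$ is a vertical disk with two strands on each side. This only inserts a braid in the descending strands below $B$, and creates no critical points.

Now pull the two pairs of strands apart horizontally. The vertex $v$ opens into a level arc dual to $\gamma$, and the rest of the graph is $K_\gamma$. ∎

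## 4. The lower bound

Suppose first that $\tau$ is in eyeglass position with $n\ge2$ bridges, its circle lying in the level sphere $S$. Raise the other maxima above $S$. Widen the circle to an annulus $A\subset S$, and flatten the maximum on it to a short arc in $A$.

The rest of $K_\tau$ is an arc $L$. It descends from two interior points of $A$, its *feet*, and otherwise misses $A$. It has $n$ minima, all below $S$, and its interior maxima are above $S$. Identify $H$ with a regular neighborhood of $A\cup L$. The meridian disk $\pi$ of $L$ is primitive, because $K_\pi$ is the core of $A$.

A *spanning arc* is an arc in $A$ that joins the two boundary circles and misses the feet. A spanning arc $s$ thickens to a disk $[s]$ of $H$, and $\tau$ is such a disk. We have $K_{[s]}=L\cup\kappa$, where $\kappa\subset A-s$ is an arc joining the feet. Hence $b([s])\le n$.

If $s$ and $s'$ are disjoint, then $[s]=[s']$ unless $s\cup s'$ separates the feet. In that case $\{\pi,[s],[s']\}$ is a triple. Its θ-curve consists of $L$ and a core circle of $A$ through the feet. We call such a θ-curve *flat*.

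**Lemma 3.** *Some spanning arc $s$ has $b([s])<n$.*

*Proof.* Every arc $\kappa\subset\operatorname{int}A$ joining the feet misses some spanning arc. So suppose, for a contradiction, that every knot $L\cup\kappa$ has bridge number $n$.

Thicken $A$ upward to a thin solid torus $N$ with bottom face $A$. Since $\pi$ is primitive, there is an embedded disk $E$ with $\partial E=L\cup\omega$, where $\omega=E\cap N$ is an arc in $\partial N$. Isotope $\omega$, fixing the feet, to meet $\partial A$ minimally. Put $E$ in general position, with each minimum of $L$ a local minimum of $E$.

Then $E\cap S$ is a 1-manifold with boundary $L\cap S$. It is made of $\omega\cap A$ together with arcs and circles outside $A$. Levels just below $S$ meet $E$ in parallel copies of it.

*Step 1. Each of the $n$ arcs of $L$ below $S$ has its endpoints joined by an arc of $E\cap S$.*

Just above each minimum of $L$, a level arc in $E$ joins the two ascending strands. As the level rises to $S$, this pairing of strands can change only at a saddle where two different arcs meet.

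At such a saddle, four points of $L$ lie in one component of a level set of $E$. Join the first and last of them, in their order along $L$, by a level arc in $E$. The subarc of $L$ between these two points has at least three critical points. Isotope it across $E$ to the level arc, and perturb that arc to have at most one critical point. This reduces the number of minima of $L$, a contradiction.

*Step 2. It suffices to find a suitable $\kappa$.*

Choose a foot $x$, and let $\ell$ be the arc of $L$ below $S$ that ends at $x$. By Step 1, $\ell$ and an arc $\beta\subset S$ bound a disk $Q\subset E$.

Suppose an arc $\kappa$ joining the feet meets $\beta$ only at $x$. Then we can isotope $\ell$ across $Q$ to $\beta$, fixing the rest of $L\cup\kappa$. Since $n\ge2$, the knot rises from one end of the level arc $\beta\cup\kappa$ and descends from the other. Tilting this arc leaves $n-1$ minima, a contradiction. This uses only that $Q$ is embedded and meets $L\cup\kappa$ exactly in $\ell$.

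*Step 3. Finding $\kappa$.*

Suppose no arc of $E\cap\overline{S-A}$ has both ends on $\omega$. Then $\beta\cap A$ is a single arc from $x$ to $\partial A$, and we choose $\kappa$ to meet it only at $x$.

Otherwise, an outermost such arc cuts off a disk $\Delta\subset E$. The rest of $\partial\Delta$ is a subarc $\omega'$ of $\omega$ whose interior misses $\partial A$. Since $A$ separates $S$, both ends of $\omega'$ lie on the same component $c$ of $\partial A$. Let $c'$ be the other component.

By minimality, every arc of $\omega$ in the annulus $\overline{\partial N-A}$ runs from $c$ to $c'$. Therefore $|\omega\cap c|=|\omega\cap c'|$, and $\omega'$ lies in $A$. Again by minimality, the bigon that $\omega'$ cuts from $A$ contains a foot. If it contained both feet, every arc of $\omega\cap A$ starting on $c'$ would end on $c$. Counting $\omega'$ too would give $|\omega\cap c|>|\omega\cap c'|$. So the bigon contains exactly one foot.

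Take this foot as $x$, and choose $\kappa$ to cross $\omega'$ once, transversely to $\beta$. The circle $\partial\Delta$ is a component of $E\cap S$ different from $\beta$. It follows that $\Delta$ and $Q$ are disjoint, and that all points of $\beta\cap\kappa$ lie on the part of $\kappa$ from $x$ to $\omega'$.

If there is such a point other than $x$, take the one nearest to $\omega'$. Band $Q$ to a parallel copy of $\Delta$ along the segment of $\kappa$ from that point toward $\omega'$. The band is a half-tube under the segment. It meets nothing else, because the interiors of the disks miss $\kappa$.

The new $Q$ is embedded, is disjoint from $\Delta$, and has interior disjoint from $L\cup\kappa$. It is bounded by $\ell$ and an arc in $S$ that meets $\kappa$ once fewer. Repeat until only $x$ remains. Step 2 now gives the contradiction. ∎

**Proposition 4.** *Let $\tau$ be nonprimitive, with parents $\lambda,\rho$.*

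*(i) In every level arc position, the union of the knot and the tunnel is the principal θ-curve, and $b(\lambda)+b(\rho)\le b(\tau)$.*

*(ii) For every eyeglass position, the principal θ-curve is one of the flat θ-curves above. In particular, one parent is primitive and the other has $b\le b(\tau)$.*

*Proof.* Induct on $n=b(\tau)$. Let $D$ consist of $\tau$ and its descendants.

If $b(\sigma)<n$, the Leveling Theorem and the induction hypothesis show that the parents of $\sigma$, if any, have $b\le b(\sigma)$. The same then holds for all its ancestors. Hence
$$b(\sigma)<n\ \Longrightarrow\ \sigma\notin D. \tag{$*$}$$

(i) The level arc divides the knot into two arcs with $l$ and $r$ minima, where $l,r\ge1$ and $l+r=n$. The other two cycles of the θ-curve have bridge numbers at most $l$ and $r$. By $(*)$ their disks are not children of $\tau$. By (T) they are its parents.

(ii) Write $\tau=[s_0]$, and take $s$ from Lemma 3. There is a sequence of spanning arcs $s_0,s_1,\dots,s_k=s$ with consecutive terms disjoint. To get $s_{i+1}$, follow $s$ from one boundary circle until it first meets $s_i$, and then follow $s_i$ to the other circle. After a small push, this arc misses $s_i$ and meets $s$ fewer times than $s_i$ does.

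By $(*)$, there is an $i$ with $[s_i]\in D$ and $[s_{i+1}]\notin D$. Then $\{\pi,[s_i],[s_{i+1}]\}$ is a triple with a flat θ-curve. Neither $\pi$ nor $[s_{i+1}]$ lies in $D$, so by (T) they are the parents of $[s_i]$. The only member of $D$ with no parent in $D$ is $\tau$. So $[s_i]=\tau$, and this triple is its principal vertex. ∎

## 5. Proof of Theorem 1

**Parts (a) and (b).** The two cases exclude each other. We induct along the cabling sequence, proving also that the principal θ-curve has a taut position.

The pair $\{\lambda,\rho\}$ lies in a primitive triple if $\tau$ is simple, and in the principal vertex of $\rho$ otherwise. So Lemma 2 applies, and
$$b(\tau)\le b(\lambda)+b(\rho).$$

If equality holds, Lemma 2 supplies a level arc position. This is (a). The two non-level edges have $b(\lambda)$ and $b(\rho)$ minima.

If the inequality is strict, Proposition 4(i) excludes level arc positions. So $\tau$ has an eyeglass position. By Proposition 4(ii), $b(\lambda)=1$ and $b(\rho)\le b(\tau)<b(\rho)+1$. Thus $b(\rho)=b(\tau)\ge2$, and $\tau$ is semisimple. This is (b). The principal θ-curve is flat, with $b(\tau)=b(\rho)$ minima on $L$.

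In either case, lower one vertex slightly, so that the level edges descend to it. The resulting position is taut, which completes the induction.

**Part (c).** Suppose a cabling $\tau'$ of $\tau$ does not increase the bridge number. Then $\tau'$ is in case (b), so its principal θ-curve is flat with $b(\tau')=b(\tau)$ minima on $L$. Shrinking the level edge that belongs to $K_\tau$ gives an eyeglass position of $\tau$.

Conversely, let $\tau=[s_0]$ be in eyeglass position. The spanning arcs that miss $s_0$ and separate the feet in $A-s_0$ give infinitely many disks, as one sees by twisting the feet around each other. By (T), all but one have parents $\pi$ and $\tau$. These are cablings of $\tau$ with $b\le b(\tau)$. This proves the equivalence.

A regular tunnel has no eyeglass position, by Proposition 4(ii).

Finally, suppose $\tau$ is simple and has an eyeglass position. Then $b(\tau)=2$, and the principal θ-curve is flat. Call its level edges $R$ and $T$, where $L\cup R=K_\tau$ and $L\cup T$ is trivial. The sphere $S$ has four marked points: the feet and the two ends of the upper arc of $L$. The circle $R\cup T$ separates the latter two, since otherwise $L\cup R$ and $L\cup T$ would be isotopic.

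We can therefore choose coordinates on the four-punctured sphere in which $R$ and $T$ have slopes $1/0$ and $1/2$. Let the rational tangle below $S$ have slope $p/q$. Triviality of $L\cup T$ says that
$$|2p-q|=1.$$
The knot $K_\tau$ is the two-bridge knot of type $(q,p)$. Since $2p\equiv\pm1\pmod q$, it also has type $(q,\pm2)$. So it is a twist knot. ∎

## 6. Counterexamples to the original clause

Each example has an eyeglass position and satisfies $b(\tau)=b(\lambda)+b(\rho)$. So it satisfies neither alternative of [CM2, Theorem 5.1].

**Example 5 (the figure-eight knot).** Use the configuration at the end of §5 with $p/q=2/5$. The exterior of the θ-curve is obtained from the exterior of the lower rational tangle by identifying a meridional annulus of one string with one of the other. It is therefore a handlebody.

So $T$ is a tunnel of the figure-eight knot $L\cup R$. It is simple, because the other two cycles are trivial. Shrinking $R$ gives an eyeglass position.

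The slopes $k/(2k+1)$ and their mirror images give the same conclusion for every twist knot. Thus the exceptional simple tunnels belong to the *two-bridge* knots of type $(2k+1,\pm2)$, rather than the *torus* knots of that type.

**Example 6 (torus knots).** Let $K$ be the $(k+1,k)$ torus knot, $k\ge2$. Its bridge number is $k$ [S]. Place it on the common boundary of complementary solid tori $V$ and $W$, winding $k$ times along $V$. Take a level sphere that contains the core $O$ of $W$ and meets $V$ in two meridian disks. This is a $k$-bridge sphere for $K$.

The circle $O$, joined to $K$ by a radial arc in $W$, is one of the standard upper and lower tunnels. Pushing one bridge radially down to $O$ gives an eyeglass position.

By [CM3, Theorem 1.2], this tunnel has a cabling sequence of length $k-1$, consisting of simple and semisimple tunnels. Each step raises $b$ by at most one, so the bridge numbers are $2,3,\dots,k$. For $k\ge3$ the tunnel is therefore semisimple and in case (a). For $k=3$, both the eyeglass position and the bridge numbers are noted in [CM2, Remark 6.4].

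## 7. Numerical consequences

Let $\tau_0,\dots,\tau_{n-1}$ be a cabling sequence in which exactly the first $m$ terms are simple or semisimple, and put $b_j=b(\tau_j)$. By Theorem 1, $b_0=2$ and $b_j-b_{j-1}\in\{0,1\}$ for $0<j<m$. Each later term is the sum of the values at its parents. For $m\ge2$, the later terms are thus determined by the pattern of parents and by
$$(b_{m-2},b_{m-1})\in\{(k,k),\ (k,k+1):2\le k\le m\}.$$
This is the Bridge Number Set Theorem [CM2, Theorem 6.3]. The following was conjectured in [CM2, Remark 6.4].

**Corollary 7.** *All $2m-2$ pairs occur. Hence every value allowed by the Bridge Number Set Theorem occurs.*

*Proof.* We first show that a tunnel $\tau$ with parents $\lambda,\rho$, where $\lambda$ is primitive, has a semisimple cabling with larger bridge number.

Suppose $\tau'$ has parents $\lambda,\tau$ and $b(\tau')=b(\tau)$. Apply Proposition 4(ii) to $\tau'$, and then to $\tau$ with the same $A$ and $L$. All of $\tau',\tau,\rho$ come from spanning arcs. So the core of $A$, pushed up to $\partial H$, misses $\lambda$ and crosses each of these three disks once.

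In the four-holed sphere obtained by cutting $\partial H$ along $\partial\lambda\cup\partial\tau$, this curve becomes an arc crossing each of $\partial\rho$ and $\partial\tau'$ once. These two slopes are therefore at distance at most two in the Farey graph. Any $\tau'$ farther from $\rho$ has $b(\tau')=b(\tau)+1$.

Now start with Example 6, which has $b_{k-2}=k$ and an eyeglass position. By Theorem 1(b) and (c), we can append any number of semisimple cablings with bridge number $k$. This gives $(k,k)$. Choosing the last cabling as above gives $(k,k+1)$. ∎

**Maximum bridge number.** For $j\ge m$ we have $b_j\le b_{j-1}+b_{j-2}$, with equality when the parents of $\tau_j$ are $\tau_{j-1}$ and $\tau_{j-2}$. Starting from $(m,m+1)$ gives the sharp bound
$$b_{n-1}\le mF_{n-m+2}+F_{n-m+1}$$
of [CM2, Theorem 7.3], where $F_1=F_2=1$ and $F_i$ is the Fibonacci sequence.

**Minimum bridge number.** The *depth* of a disk is its distance from the primitive disks in the graph whose edges are pairs. By the tree structure, the depth of a nonprimitive disk is one more than the smaller depth of its parents. Put $a_1=2$, $a_2=4$ and $a_d=2a_{d-1}+a_{d-2}$.

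A tunnel $\tau$ of depth at least $d$ has $b(\tau)\ge a_d$. This is immediate for $d\le2$. For $d\ge3$, both $\tau$ and its predecessor $\rho$ are regular. If $\rho$ has parents $\lambda,\sigma$, then by induction
$$b(\tau)=2b(\lambda)+b(\sigma)\ge2a_{d-1}+a_{d-2}.$$

For equality, let $\sigma_1$ be the tunnel of Example 5, and let $\rho_1$ be a cabling of it with bridge number two. Choose $\sigma_{d+1}$ with parents $\sigma_d,\rho_d$, and $\rho_{d+1}$ with parents $\sigma_d,\sigma_{d+1}$. Then $\sigma_d$ has depth $d$ and $b(\sigma_d)=a_d$. This is [CM2, Theorem 7.2].
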